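\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ct}{ct}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Quantum-classical duality for open spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the quantum-classical duality between the open XXX and XXZ spin chains and the classical van Diejen system. The joint eigenvalues of the spin chain Hamiltonians are momenta at which the Lax matrix has a prescribed spectrum. Conversely, all such momenta occur, with the correct multiplicities. We also find equations on the Lax matrix which single out a given chain. They cover all sectors of the rational chains with non-resonant boundaries, and the trigonometric chains with generic twist.
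\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the quantum-classical duality for spin chains with two reflecting ends. We show that the classical partner of the open XXX and XXZ chains is the van Diejen system, and we determine which classical configurations belong to which chain.

Consider first the rational case. Let $V$ be a finite-dimensional vector space or superspace with two even involutions $\sigma_\pm$, let $P$ be the graded permutation of $V^{\otimes2}$, and put
\[
R(u)=\frac{u+kP}{u+k},\qquad K^-(u)=\frac{u\sigma_-+\alpha}{u+\alpha},\qquad K^+(u)=\frac{u\sigma_++\beta}{u+\beta}.
\]
The Hamiltonians of the open chain with inhomogeneities $y=(y_1,\dots,y_n)$ are the following commuting operators on $V^{\otimes n}$:
\begin{align}
Q_j(y)={}&R_{j,j+1}(y_j-y_{j+1})\cdots R_{jn}(y_j-y_n)\,K^-_j(y_j)\label{eq:Qrat}\\
&\times R_{jn}(y_j+y_n)\cdots R_{j,j+1}(y_j+y_{j+1})\nonumber\\
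&\times R_{j,j-1}(y_j+y_{j-1})\cdots R_{j1}(y_j+y_1)\,K^+_j(y_j)\nonumber\\
&\times R_{j1}(y_j-y_1)\cdots R_{j,j-1}(y_j-y_{j-1}).\nonumber
\end{align}
Up to scalar factors they are the values of Sklyanin's transfer matrix at the inhomogeneities \cite{Sk,SV}. The operators $Q_j(-y)^{-1}$ are those of the boundary rational qKZ equation \cite{Ta} with step zero.

The van Diejen system \cite{vD} describes $n$ particles with coordinates $y_j$ and exponentiated momenta $h_j$. It has a Lax matrix $L(y,h)$ of size $2n$. We prove the operator identity
\begin{equation}\label{eq:intro}
\det\bigl(z-L(y,Q(y))\bigr)=\prod_{j=1}^n(z-Y_j)(z-Y_j^{-1}),
\end{equation}
where $Y_j$ is the twist $\sigma_-\sigma_+$ acting on the $j$-th factor. The same identity holds for the XXZ chains, with the Murphy operators as $Y_j$ (Theorem \ref{thm:duality}). Thus the quantum spectrum lies in the intersection of two Lagrangian subvarieties: one fixes the coordinates and the other fixes the integrals of motion. Conversely, every point of the intersection is a joint eigenvalue of some chain, and intersection multiplicities are multiplicities of eigenvalues (Theorem \ref{thm:converse}).

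For closed chains the classical partner is the Ruijsenaars--Schneider system, or the Calogero--Moser system in the Gaudin limit; see \cite{AKLTZ,BLZZ,GK,GZZ,MTV,TZZ}. For chains with boundary, Vasilyev, Zabrodin and Zotov \cite{VZZ1,VZZ2} proved the duality in the Gaudin limit for $gl_2$ and $gl(1|1)$ by the Bethe ansatz. To our knowledge the case of the spin chains themselves has remained open. A different description of the spectrum of the open $gl_2$ and $gl_3$ chains, by separation of variables, is given in \cite{MN}.

The characteristic polynomial of $L$ does not determine the chain. Already for closed chains the same equations arise for all gradings of $V$ \cite{TZZ}, so they have many solutions which are spurious for a given $V$. We remove these solutions. In the rational case we compute the spectrum of all the matrices
\[
\diag(y_1,-y_1,\dots,y_n,-y_n)\,f(L)+g(L),
\]
where $f$ and $g$ are polynomials and $f$ vanishes at the eigenvalues of the twist. The answer is expressed by the contents of the Young diagrams labelling the sector, and for non-resonant boundaries it characterizes the sector (Theorem \ref{thm:rational}). In the trigonometric case with generic twist, one vector equation suffices (Theorem \ref{thm:trig}). Throughout, the inhomogeneities are regular in the sense of Section \ref{sec:chain}; in particular they are distinct.

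The idea comes from Takeyama \cite{Ta}, who follows van Meer and Stokman \cite{MS}. He regards the double affine Hecke algebra of type $(C_n^\vee,C_n)$ as a bimodule. One side carries the boundary qKZ operators, and the other carries compatible operators in the twist. We use this structure at step zero, where the algebra has a large center which can be evaluated on either side.

Several other ingredients are known. Centers of Cherednik algebras were related to classical phase spaces in \cite{EG,Ob}. The construction of $L$ from the operator $Y_1$ is due to Chalykh \cite{Cha}; see also \cite{Pu} for a rational Lax matrix. The identity \eqref{eq:intro} may be viewed as a classical limit of the Cherednik--Matsuo correspondence \cite{St}. For closed Gaudin models, the components of the level set were matched with partitions in \cite{MTV}, using Wilson's cells \cite{Wi}.

Section \ref{sec:chain} defines the chains. Section \ref{sec:duality} introduces the Lax matrix and proves the duality and its converse. Sections \ref{sec:rational} and \ref{sec:trig} separate the sectors in the rational and the trigonometric case, respectively.

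\section{Open spin chains}\label{sec:chain}

\subsection{The Hamiltonians}

Let $W=\langle s_0,\dots,s_n\rangle$ be the affine Weyl group of type $C_n$ and $W_0=\langle s_1,\dots,s_n\rangle$. The affine Hecke algebra $H$ is generated by $T_0,\dots,T_n$ with the braid relations of $W$ and
\[
(T_i-\kappa_i)(T_i+\kappa_i^{-1})=0,
\]
where $\kappa_0=\kappa_+$, $\kappa_n=\kappa_-$ and $\kappa_i=\kappa$ otherwise. The Murphy operators are
\[
Y_j=T_j\cdots T_{n-1}T_nT_{n-1}\cdots T_1T_0T_1^{-1}\cdots T_{j-1}^{-1}\qquad(1\le j\le n).
\]
We use the following facts \cite{Lu}. The $Y_j$ commute, and $Y_1$ commutes with $T_2,\dots,T_n$. The elements $T_w$ $(w\in W_0)$ form a basis of $H$ over $\C[Y^{\pm1}]$ on either side. The center is $\C[Y^{\pm1}]^{W_0}$, where $W_0$ permutes and inverts the $Y_j$.

A vector $v$ has \emph{weight} $\eta$ if $Y_jv=\eta_jv$ for all $j$. If moreover $1\le i\le n$ and $s_i\eta\ne\eta$, then
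\begin{equation}\label{eq:intertwiner}
(T_i-d_i(\eta))\,v\quad\text{has weight }s_i\eta,
\end{equation}
where
\[
d_i(\eta)=\frac{\kappa-\kappa^{-1}}{1-\eta_{i+1}/\eta_i}\quad(i<n),\qquad
d_n(\eta)=\frac{\kappa_--\kappa_-^{-1}+(\kappa_+-\kappa_+^{-1})\eta_n^{-1}}{1-\eta_n^{-2}}.
\]
The operator $T_i-d_i(\eta)$ is invertible unless $d_i(\eta)\in\{\kappa_i,-\kappa_i^{-1}\}$.

For $\xi\in(\C^\times)^n$ let $\Ind(\xi)=H\otimes_{\C[Y^{\pm1}]}\C_\xi$ be the principal series module. Its composition factors depend only on the orbit $W_0\xi$. Indeed, its character is a regular function of $\xi$, and $\Ind(w\xi)\simeq\Ind(\xi)$ for generic $\xi$.

We treat two cases at once. In the \emph{rational case} $\kappa=\kappa_\pm=1$, $k\neq0$ and
\[
c(u)=\frac{u+k}{u},\qquad c_-(u)=\frac{u+\alpha}{u},\qquad c_+(u)=\frac{u+\beta}{u}.
\]
In the \emph{trigonometric case} the variables are taken modulo $2\pi i$, and
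\[
c(u)=\frac{1-\kappa^2e^u}{\kappa(1-e^u)},\qquad
c_\pm(u)=\frac{(1-\kappa_\pm\upsilon_\pm e^u)(1+\kappa_\pm\upsilon_\pm^{-1}e^u)}{\kappa_\pm(1-e^{2u})}
\]
with parameters $\upsilon_\pm\in\C^\times$. Put $\bar c=\kappa-c$ and $\bar c_\pm=\kappa_\pm-c_\pm$. We write $c_0=c_+$, $c_n=c_-$ and $c_i=c$ otherwise, and similarly for $\bar c_i$.

Let $I=\{\pm1,\dots,\pm n\}$ and $y_{-j}=-y_j$. We call $y$ \emph{regular} if the $y_a$ $(a\in I)$ are distinct and the numbers $c(y_a-y_b)$ $(b\ne\pm a)$ and $c_\pm(y_a)$ are non-zero. For regular $y$ set $\check R_i(u)=(T_i-\bar c_i(u))/c_i(u)$ and
\begin{align}
Q_j(y)={}&\check R_j(y_j-y_{j+1})\cdots\check R_{n-1}(y_j-y_n)\,\check R_n(y_j)\label{eq:Q}\\
&\times\check R_{n-1}(y_j+y_n)\cdots\check R_j(y_j+y_{j+1})\nonumber\\
&\times\check R_{j-1}(y_j+y_{j-1})\cdots\check R_1(y_j+y_1)\,\check R_0(y_j)\nonumber\\
&\times\check R_1(y_j-y_1)\cdots\check R_{j-1}(y_j-y_{j-1}).\nonumber
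\end{align}
These elements of $H$ are invertible and commute (see Lemma \ref{lem:PBW}).

\begin{defn}
A \emph{chain} is a finite-dimensional $H$-module $E$. Its \emph{spectrum} $\Spec_y(E)\subset(\C^\times)^n$ is the set of joint eigenvalues of $Q_1(y),\dots,Q_n(y)$ on $E$. The multiplicity of a point is the dimension of its generalized eigenspace.
\end{defn}

\subsection{The XXX chains}\label{subsec:XXX}

Let $D=\langle\sigma_+,\sigma_-\rangle$ be the infinite dihedral group. In the rational case $H$ is the group algebra of $D^n\rtimes\mathfrak S_n$, with
\[
T_0=\sigma_+^{(1)},\quad T_i=P_{i,i+1}\ \ (0<i<n),\quad T_n=\sigma_-^{(n)},\quad Y_j=(\sigma_-\sigma_+)^{(j)}.
\]
Here $\sigma^{(j)}$ lies in the $j$-th copy of $D$ and $P_{jl}$ is a transposition. Moving the transpositions in \eqref{eq:Q} to the right gives \eqref{eq:Qrat}.

The simple $D$-modules are of two kinds. On the two-dimensional module $U_x\simeq U_{1/x}$ $(x\ne0,\pm1)$ the element $\sigma_-\sigma_+$ has eigenvalues $x^{\pm1}$. On the one-dimensional module $U_{\epsilon_-,\epsilon_+}$ the element $\sigma_\pm$ acts by the sign $\epsilon_\pm$.

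The simple $H$-modules $E_\lambda$ are labelled by families $\lambda=(\lambda^U)$ of partitions of total size $n$, indexed by the simple $D$-modules $U$. The module $E_\lambda$ is induced from the outer product of the modules $U^{\otimes|\lambda^U|}\otimes S^{\lambda^U}$, where $S^{\lambda^U}$ is the Specht module. Suppose that the semisimplification of the $D$-module $V$ is $\bigoplus_UU\otimes\C^{p_U|q_U}$. By Schur--Weyl duality \cite{BR}, the composition factors of $V^{\otimes n}$ are the $E_\lambda$ such that $\lambda^U_{p_U+1}\le q_U$ for all $U$. We call them the \emph{sectors} of $V^{\otimes n}$.

\subsection{The XXZ chains}\label{subsec:XXZ}

Let $V=\C^{2N}$ have a basis indexed by the letters $1<\dots<N<\bar N<\dots<\bar1$, and fix a twist $x_1,\dots,x_N\in\C^\times$. For $0<i<n$ let $T_i$ act on the factors $i,i+1$ of $V^{\otimes n}$ by
\begin{gather*}
v_a\otimes v_a\mapsto\kappa\,v_a\otimes v_a,\qquad v_a\otimes v_b\mapsto v_b\otimes v_a,\\
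v_b\otimes v_a\mapsto v_a\otimes v_b+(\kappa-\kappa^{-1})v_b\otimes v_a\qquad(a<b).
\end{gather*}
Let $T_n$ act on the last factor and $T_0$ on the first factor by
\begin{align*}
T_nv_r&=v_{\bar r},&T_nv_{\bar r}&=v_r+(\kappa_--\kappa_-^{-1})v_{\bar r},\\
T_0v_{\bar r}&=x_rv_r,&T_0v_r&=x_r^{-1}v_{\bar r}+(\kappa_+-\kappa_+^{-1})v_r\qquad(1\le r\le N).
\end{align*}
Up to a rescaling and a reversal of the orders, each of the families $T_0,\dots,T_{n-1}$ and $T_1,\dots,T_n$ is the type $B$ tensor representation of \cite{BWW}. Hence $V^{\otimes n}$ is an $H$-module. For $N=1$ it is the spin-$\frac12$ XXZ chain with non-diagonal boundary terms.

For $m=(m_1,\dots,m_N)$ with $\sum m_r=n$, let $E_m$ be the submodule spanned by the monomials with $m_r$ letters from $\{r,\bar r\}$. Its dimension is $2^nn!/\prod m_r!$. It is generated by $v_m=v_{\bar1}^{\otimes m_1}\otimes\dots\otimes v_{\bar N}^{\otimes m_N}$, and $T_iv_m=\kappa v_m$ if $i,i+1$ lie in the same block.

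When $Y_j$ is applied to $v_m$, the $j$-th letter travels to the left end, then to the right end, and back to its place. Each step is a plain move or multiplication by a scalar. We find that $v_m$ has weight
\begin{equation}\label{eq:strings}
\xi(m)=(x_1\kappa^{m_1-1},x_1\kappa^{m_1-3},\dots,x_1\kappa^{1-m_1},\ \dots,\ x_N\kappa^{m_N-1},\dots,x_N\kappa^{1-m_N}).
\end{equation}
By comparing dimensions, $E_m$ is the module induced from this character of the subalgebra generated by the $Y_j^{\pm1}$ and the $T_i$ inside the blocks.

\section{Duality with the van Diejen system}\label{sec:duality}

\subsection{The Lax matrix}

Let $y$ be regular and $h\in(\C^\times)^n$. Put $h_{-j}=h_j^{-1}$ and
\[
A_a=c_-(y_a)\prod_{l\in I,\ l\ne\pm a}c(y_a-y_l),\qquad B_a=c_+(y_a)A_a\qquad(a\in I).
\]
We define two matrices $L^\pm$ indexed by $I$. The non-zero entries of $L^+$ are
\[
L^+_{a,a}=\bar c_+(-y_a),\qquad L^+_{a,-a}=c_+(-y_a)h_a^{-1}.
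\]
The off-diagonal entries of $L^-$ are
\[
L^-_{a,-a}=A_a,\qquad L^-_{a,-b}=A_b\,\frac{\bar c(y_a-y_b)}{c(y_b-y_a)}\quad(b\ne\pm a),
\]
and its diagonal is fixed by requiring that all row sums equal $\kappa_-\kappa^{2n-2}$. The \emph{Lax matrix} is
\[
L(y,h)=L^-L^+.
\]

In the rational case we have
\begin{equation}\label{eq:Lrat}
L^-_{a,-b}=\frac{kA_b}{y_b-y_a+k}\quad(b\neq-a),\qquad L^-_{a,a}=\frac{kA_{-a}+2\alpha-k}{k-2y_a}.
\end{equation}
The second formula follows from the residue theorem for
\[
\frac{u+\alpha}{(u+k/2)(u-y_a+k)}\prod_{l\in I}\frac{u-y_l+k}{u-y_l},
\]
which gives $\sum_{b\in I}kA_b/(y_b-y_a+k)=1-(2\alpha-k)/(k-2y_a)$.

\subsection{The double affine Hecke algebra at step zero}

Let $\OO$ be the ring of rational functions of $y$ (of $e^{y_1},\dots,e^{y_n}$ in the trigonometric case) without poles at regular points. We let $W$ act on $y$ through $W_0$. Thus $s_0$ and $s_n$ change the signs of $y_1$ and $y_n$, and the other $s_i$ exchange $y_i$ and $y_{i+1}$. The translations
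\[
h_j=s_j\cdots s_{n-1}s_ns_{n-1}\cdots s_1s_0s_1\cdots s_{j-1}
\]
act trivially. Hence
\[
\HH:=\OO\rtimes W=\OO[h_1^{\pm1},\dots,h_n^{\pm1}]\rtimes W_0.
\]

Put $a_0=-y_1$, $a_i=y_i-y_{i+1}$ $(0<i<n)$ and $a_n=y_n$. The formula
\begin{equation}\label{eq:noumi}
T_i=\bar c_i(a_i)+c_i(a_i)s_i
\end{equation}
defines a homomorphism $H\to\HH$. This is Noumi's representation \cite{No}, or its additive version \cite{Che,Ta}. The defining relations hold identically in the step of the translations, hence also at step zero.

\begin{lem}\label{lem:PBW}
Multiplication $\OO\otimes H\to\HH$ is bijective. For an $H$-module $E$, the translation $h_j$ acts on $\Delta(E):=\HH\otimes_HE=\OO\otimes E$ by the $\OO$-linear operator $Q_j(y)$.
\end{lem}

\begin{proof}
For $w\in W$ the element $T_w$ equals a unit of $\OO$ times $w$, plus lower terms in the Bruhat order. This gives the first assertion. By \eqref{eq:noumi} we have $(s_iF)(y)=\check R_i(a_i)F(s_iy)$ for $F\in\OO\otimes E$. Applying this along the word for $h_j$ gives \eqref{eq:Q}.
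\end{proof}

Let $p=(y,h)$ with $y$ regular. Its $W_0$-orbit is free. The space $M(p)$ of functions on this orbit is a simple $\HH$-module, coinduced from the character $\C_p$ of $\OO[h^{\pm1}]$. Therefore
\[
\Hom_H(E,M(p))=\Hom_\HH(\Delta(E),M(p))=\Hom_{\OO[h^{\pm1}]}(\Delta(E),\C_p).
\]
The last space consists of the joint eigencovectors of the $Q_j(y)$ with eigenvalue $h$. For every chain $E$ we obtain
\begin{equation}\label{eq:reciprocity}
h\in\Spec_y(E)\iff\Hom_H(E,M(p))\ne0.
\end{equation}

Let $N(p)\subset M(p)$ be the subspace of functions invariant under $s_2,\dots,s_n$. Equivalently, $T_i\varphi=\kappa_i\varphi$ for $i\ge2$, so $Y_1$ preserves $N(p)$. A function $\varphi\in N(p)$ is determined by its values $\varphi_a$ $(a\in I)$ at the points whose first coordinate is $(y_a,h_a)$.

\begin{lem}\label{lem:lax}
In the coordinates $\varphi_a$, the matrix of $Y_1$ on $N(p)$ is $L(y,h)$.
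\end{lem}

\begin{proof}
Put $\Theta_j=T_j\cdots T_n\cdots T_j$, so that $Y_1=\Theta_1T_0$. Since $s_0=(s_1\cdots s_n\cdots s_1)h_1$, the matrix of $T_0$ is $L^+$. We show by induction on $n$ that the matrix of $\Theta_1$ is $L^-$. The case $n=1$ is \eqref{eq:noumi}.

The function $\psi=T_1\varphi$ is invariant under $s_3,\dots,s_n$. At a point whose coordinates begin with $y_1,y_b$ it equals $\bar c(y_1-y_b)\varphi_1+c(y_1-y_b)\varphi_b$. By induction, $(\Theta_2\psi)(p)$ is a combination of $\varphi_1$ and the $\varphi_b$ with $|b|\ge2$, and the coefficient of $\varphi_{-2}$ is
\[
c(y_1+y_2)\,c_-(y_2)\prod_{l>2}c(y_2-y_l)c(y_2+y_l)=\frac{A_2}{c(y_2-y_1)}.
\]
In the same way, $(\Theta_2\psi)(s_1p)$ does not involve $\varphi_{-2}$, and it contains $\varphi_{-1}$ with coefficient $A_1/c(y_1-y_2)$. Now
\[
(\Theta_1\varphi)(p)=\bar c(y_1-y_2)(\Theta_2\psi)(p)+c(y_1-y_2)(\Theta_2\psi)(s_1p).
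\]
So the coefficients of $\varphi_{-1}$ and $\varphi_{-2}$ are $L^-_{1,-1}$ and $L^-_{1,-2}$. Since $\Theta_1\varphi\in N(p)$, we may replace $p$ by any point of its orbit, and this gives all off-diagonal entries. The row sums are obtained by applying $\Theta_1$ to a constant function.
\end{proof}

\subsection{The duality and its converse}

\begin{thm}\label{thm:duality}
For regular $y$ the following identity holds in $H[z]$:
\begin{equation}\label{eq:duality}
\det\bigl(z-L(y,Q(y))\bigr)=\prod_{j=1}^n(z-Y_j)(z-Y_j^{-1}).
\end{equation}
In particular, if the center of $H$ acts on a chain $E$ by evaluation at $\xi$, then every $h\in\Spec_y(E)$ satisfies
\begin{equation}\label{eq:level}
\det\bigl(z-L(y,h)\bigr)=\prod_{j=1}^n(z-\xi_j)(z-\xi_j^{-1}).
\end{equation}
\end{thm}

For a sector of an XXX chain the $\xi_j$ are eigenvalues of the twist $\sigma_-\sigma_+$. For the sector $E_m$ of an XXZ chain they are the strings \eqref{eq:strings}.

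\begin{proof}
We prove the identity
\begin{equation}\label{eq:center}
\det\bigl(z-L(y,h)\bigr)=\prod_{j=1}^n(z-Y_j)(z-Y_j^{-1})\quad\text{in }\HH[z],
\end{equation}
in which the $h_j$ are the translations. Applying it to $1\otimes1\in\Delta(H)$ gives \eqref{eq:duality}.

The group $W_0$ permutes the rows and columns of $L$ simultaneously. So the left hand side of \eqref{eq:center} acts on $M(p)$ by the scalar $\det(z-L(p))$. Both sides depend rationally on the couplings, and an element of $\HH$ which kills $M(p)$ for all $p$ in a non-empty open set is zero. We may therefore assume that $p$ is near a point where the $h_a$ are distinct, and that the couplings are near the trivial values $k=\alpha=\beta=0$, respectively $\kappa=\kappa_\pm=\upsilon_\pm=1$.

At the trivial values $T_i=s_i$ and $Y_j=h_j$. The weights of $M(p)$ are then the $|W_0|$ distinct points of $W_0h$, and the eigenvalues of $Y_1$ on $N(p)$ are the $h_a$. After a small perturbation there is still exactly one weight near each point of $W_0h$. The functions $d_i$ are small at these weights, so \eqref{eq:intertwiner} shows that the set of weights is $W_0$-stable. It is thus a single orbit $W_0\xi$ with $\xi$ near $h$.

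The eigenvalues of $Y_1$ on $N(p)$ are first coordinates of weights, and one of them is near each $h_a$. Hence they are the $\xi_j^{\pm1}$. By Lemma \ref{lem:lax}, both sides of \eqref{eq:center} act on $M(p)$ by $\prod_j(z-\xi_j)(z-\xi_j^{-1})$.
\end{proof}

\begin{rem}
On the module $T_i\mapsto\kappa_i$ we have $Q_j=1$. So $\tr L(y,1)$ is independent of $y$, and
\[
\tr L(y,h)=\sum_{a\in I}c_+(y_a)c_-(y_a)\prod_{l\ne\pm a}c(y_a-y_l)\,(h_a-1)+\mathrm{const}.
\]
This is the van Diejen Hamiltonian. At non-zero step the invariant polynomials in the $Y_j$ act on $W_0$-invariant functions as van Diejen's commuting difference operators \cite{vD,No}. By \eqref{eq:center} the coefficients of $\det(z-L)$ are symbols of these operators. They are therefore the classical integrals of motion.
\end{rem}

\begin{thm}\label{thm:converse}
Let $y$ be regular and $\xi\in(\C^\times)^n$ arbitrary. The system \eqref{eq:level} for $h\in(\C^\times)^n$ has exactly $2^nn!$ solutions, counted with multiplicity. They are the points of $\Spec_y(\Ind(\xi))$, with the same multiplicities. In particular, every solution belongs to the spectrum of a simple chain with central character $\xi$.
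\end{thm}

\begin{proof}
Let $\mathfrak m_y\subset\OO$ be the maximal ideal of $y$. By Lemma \ref{lem:PBW} the space $\HH/\mathfrak m_y\HH$ is identified with $H$, and $h_j$ acts on it as left multiplication by $Q_j(y)$. On the other hand this space equals $\bigoplus_{w\in W_0}\C[h^{\pm1}]w$. Hence $H$ is a free $\C[h^{\pm1}]$-module of rank $|W_0|$.

Let $J_\xi\subset\C[h^{\pm1}]$ be the ideal of the system \eqref{eq:level}, and let $\mathfrak n_\xi$ be the maximal ideal of $\xi$ in the center of $H$. The coefficients of the right hand side of \eqref{eq:duality} generate the center. So Theorem \ref{thm:duality} gives $J_\xi H=\mathfrak n_\xi H$, and
\begin{equation}\label{eq:free}
H/\mathfrak n_\xi H\simeq\bigl(\C[h^{\pm1}]/J_\xi\bigr)^{\oplus|W_0|}
\end{equation}
as $\C[h^{\pm1}]$-modules.

The algebra $\C[Y^{\pm1}]/\mathfrak n_\xi\C[Y^{\pm1}]$ has dimension $|W_0|$ and is supported on $W_0\xi$. Hence the left hand side of \eqref{eq:free} has a filtration with $|W_0|$ quotients of the form $\Ind(w\xi)$. Each of them has the same composition factors as $\Ind(\xi)$, and multiplicities of eigenvalues are additive. Comparing generalized eigenspaces in \eqref{eq:free} proves the theorem.
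\end{proof}

\section{Separation of the sectors: the rational case}\label{sec:rational}

\subsection{Statement}

Let $\lambda=(\lambda^U)$ be as in Section \ref{subsec:XXX}. For a box $\square$ of $\lambda^U$ we write $U_\square=U$, and $\ct(\square)$ denotes its column index minus its row index. To each box we attach two pairs of numbers:
\begin{align*}
&(x,\,k\ct(\square)),\quad(x^{-1},\,k\ct(\square))&&\text{if }U_\square=U_x,\\
&(x,\,2k\ct(\square)),\quad(x,\,2k\ct(\square)+2\theta_\square)&&\text{if }U_\square=U_{\epsilon_-,\epsilon_+}.
\end{align*}
In the second line $x=\epsilon_-\epsilon_+$ and $\theta_\square=\epsilon_-\alpha+\epsilon_+\beta$. Let $\Sigma(\lambda)$ be the multiset of these $2n$ pairs, and let $X(\lambda)$ be the set of their first entries. Put $\mathbf y=\diag(y_a)_{a\in I}$.

\begin{thm}\label{thm:rational}
Let $y$ be regular, $h\in(\C^\times)^n$ and $L=L(y,h)$. The following are equivalent.

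{\rm(i)} For all polynomials $f,g$ such that $f$ vanishes on $X(\lambda)$,
\begin{equation}\label{eq:exact}
\det\bigl(z-\mathbf yf(L)-g(L)\bigr)=\prod_{(x,\gamma)\in\Sigma(\lambda)}\bigl(z-\gamma xf'(x)-g(x)\bigr).
\end{equation}

{\rm(ii)} $h\in\Spec_y(E_\mu)$ for some $\mu$ with $\Sigma(\mu)=\Sigma(\lambda)$.

\noindent Suppose that $\alpha+x\beta\notin k\Z$ for every $x\in X(\lambda)\cap\{1,-1\}$. Then $\Sigma(\mu)=\Sigma(\lambda)$ implies $\mu=\lambda$, so that \eqref{eq:exact} defines exactly $\Spec_y(E_\lambda)$.
\end{thm}

The last hypothesis is empty if the twist has no eigenvalue $\pm1$. It is also no restriction for a chain with a free end: if $\sigma_-=1$ on $V$, then $K^-=1$ and $\alpha$ may be chosen at will.

\subsection{Proof}

Fix $f,g$ as in (i), and denote the left hand side of \eqref{eq:exact} by $F_{y,h}(z)$. We first show that it does not vary along the spectrum. Then we compute it by sending one particle to infinity.

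\begin{lem}\label{lem:rigid}
The multiset of polynomials $\{F_{y,h}\mid h\in\Spec_y(E_\lambda)\}$ is independent of the regular point $y$.
\end{lem}

\begin{proof}
Let $\Delta_d\subset\Delta(E_\lambda)$ be the space of $E_\lambda$-valued polynomials of degree at most $d$. By \eqref{eq:noumi},
\[
T_i(\varphi\otimes v)=s_i\varphi\otimes T_iv+\bar c_i(a_i)(\varphi-s_i\varphi)\otimes v.
\]
Hence $H$ preserves $\Delta_d$, and $Y_1$ acts on $\Delta_d/\Delta_{d-1}$ as $1\otimes Y_1$. On $E_\lambda$ the operator $Y_1$ is diagonalizable with eigenvalues in $X(\lambda)$. So $f(Y_1)\Delta_d\subset\Delta_{d-1}$, and the element
\[
C=y_1f(Y_1)+g(Y_1)\in\HH
\]
preserves every $\Delta_d$. Its eigenvalues on these finite-dimensional spaces form a countable set $\Lambda$.

Let $h\in\Spec_y(E_\lambda)$ and $p=(y,h)$. By \eqref{eq:reciprocity} the simple module $M(p)$ is a quotient of $\Delta(E_\lambda)$. Any element of $\OO$ acts on $M(p)$ as some polynomial does, so $\bigcup_d\Delta_d$ maps onto $M(p)$. Thus the eigenvalues of $C$ on $M(p)$ lie in $\Lambda$. By Lemma \ref{lem:lax}, $F_{y,h}$ is the characteristic polynomial of $C$ on $N(p)$.

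The multiset in question therefore takes only countably many values. It depends continuously on $y$, and the set of regular points is path-connected. Hence it is constant.
\end{proof}

\begin{lem}\label{lem:limit}
Let $y=(t,y')$, where $y'=(y_2,\dots,y_n)$ is a fixed regular point and $t$ runs over a sequence tending to $\infty$. Let $h=h(t)\in\Spec_y(E_\lambda)$. After passing to a subsequence, there are a removable box $\square$ of $\lambda$ and an eigenvalue $x$ of $\sigma_-\sigma_+$ on $U_\square$ such that $(h_2,\dots,h_n)$ converges to a point of $\Spec_{y'}(E_{\lambda-\square})$ and
\[
B_1h_1=x\Bigl(1+\frac{\gamma_\square}{t}+o(t^{-1})\Bigr).
\]
Here $\gamma_\square=k\ct(\square)$ if $\dim U_\square=2$, and $\gamma_\square=2k\ct(\square)+\theta_\square$ if $\dim U_\square=1$.
\end{lem}

\begin{proof}
For $j\ge2$, formula \eqref{eq:Qrat} shows that $Q_j(y)$ tends to the Hamiltonian $Q_j'(y')$ of the chain on the sites $2,\dots,n$. It also gives
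\begin{gather*}
B_1Q_1(y)=(1+J/t)\,Y_1+O(t^{-2}),\\
J=k\sum_{l\ge2}\bigl(P_{1l}+\sigma_-^{(1)}P_{1l}\,\sigma_-^{(1)}\bigr)+\alpha\,\sigma_-^{(1)}+\beta\,(\sigma_-\sigma_+\sigma_-)^{(1)}.
\end{gather*}
Choose joint eigenvectors $v(t)$ of norm one. We may assume that $v(t)\to v$. Then $h_1\to x$ and $h_j\to h_j'$ $(j\ge2)$, where $Y_1v=xv$ and $Q_j'(y')v=h_j'v$.

Let $\Pi$ be the spectral projector of $Y_1$ for the eigenvalue $x$. Applying $\Pi$ to the eigenvalue equation of $B_1Q_1$ gives
\[
t\,(B_1h_1/x-1)\,\Pi v(t)=x^{-1}\Pi JY_1v(t)+O(t^{-1}).
\]
So $t(B_1h_1/x-1)$ tends to a number $\gamma$ such that $\Pi J\Pi v=\gamma v$.

The restriction of $E_\lambda$ to $D\times(D^{n-1}\rtimes\mathfrak S_{n-1})$ is $\bigoplus_\square U_\square\boxtimes E_{\lambda-\square}$, the sum running over the removable boxes. We claim that $\Pi J\Pi$ acts on the summand of $\square$ as $\gamma_\square\Pi$. The lemma follows from this by taking a non-zero component of $v$.

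The module $E_\lambda$ is a direct sum of spaces $U_1\otimes\dots\otimes U_n\otimes S$, where the $U_j$ are simple $D$-modules and $S$ is a product of Specht modules. Suppose that $x$ is an eigenvalue on $U_1$, and consider
\[
G_l=\Pi\bigl(P_{1l}+\sigma_-^{(1)}P_{1l}\,\sigma_-^{(1)}\bigr)\Pi.
\]

If $U_l\not\simeq U_1$, then $G_l=0$. Indeed, either $x$ is not an eigenvalue on $U_l$, or both modules are one-dimensional with opposite signs $\epsilon_-$, and then the two terms cancel.

If $U_l\simeq U_1$, then $P_{1l}$ is the flip of $U_1\otimes U_l$ times a transposition acting on $S$. In dimension one the two terms are equal, and $G_l$ is twice this transposition. In dimension two, let $e$ and $\bar e=\sigma_-e$ be eigenvectors for $x$ and $x^{-1}$. On $U_1\otimes U_l$ the first term of $G_l$ fixes $e\otimes e$ and kills $e\otimes\bar e$, and the second term does the opposite. So $G_l$ is the transposition itself.

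The sum of these transpositions is a Jucys--Murphy element, which acts on the summand of $\square$ by $\ct(\square)$. Finally, the last two terms of $J$ give $\theta_\square$ in dimension one. In dimension two they exchange the lines of $e$ and $\bar e$, and so give zero. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
To see that (ii) implies (i), we prove \eqref{eq:exact} for $h\in\Spec_y(E_\lambda)$ by induction on $n$, starting from the empty case $n=0$. By Lemma \ref{lem:rigid} it is enough to compute the limit of $F_{y,h}$ along a sequence as in Lemma \ref{lem:limit}. Write $\gamma=\gamma_\square$.

Split $L$ into blocks according to $I=\{1,-1\}\sqcup\{\pm2,\dots,\pm n\}$. By \eqref{eq:Lrat} the off-diagonal blocks are $O(t^{-1})$, and the lower block tends to the Lax matrix $L'$ of $n-1$ particles. We have
\[
L^-_{\pm1,\pm1}=\mp\alpha/t+O(t^{-2}),\quad L^+_{\pm1,\pm1}=\pm\beta/t,\quad B_1B_{-1}=1+O(t^{-2}).
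\]
Hence the upper block is
\[
\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix}+\frac{\Omega}{t}+o(t^{-1}),\qquad
\Omega=\begin{pmatrix}\gamma x&-\alpha x^{-1}-\beta\\ \alpha x+\beta&-\gamma x^{-1}\end{pmatrix}.
\]
The off-diagonal blocks of $f(L)$ are $O(t^{-1})$, and its upper block differs by $O(t^{-2})$ from $f$ of the upper block of $L$.

The upper block of $\mathbf y$ is $\diag(t,-t)$, and $f(x^{\pm1})=0$. So $\mathbf yf(L)+g(L)$ stays bounded, its lower left block tends to zero, and its lower right block tends to $\mathbf y'f(L')+g(L')$. By induction the latter contributes the factors of \eqref{eq:exact} belonging to $\lambda-\square$. It remains to find the limit of the upper left block.

If $x\ne\pm1$, the divided difference of $f$ between $x$ and $x^{-1}$ vanishes. The limit is then
\[
\diag\bigl(\gamma xf'(x)+g(x),\ \gamma x^{-1}f'(x^{-1})+g(x^{-1})\bigr).
\]
If $x=\pm1$, the limit is $f'(x)\diag(1,-1)\Omega+g(x)$. Its eigenvalues are
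\[
\bigl(\gamma\pm(\alpha+x\beta)\bigr)xf'(x)+g(x).
\]
Since $\theta_\square=\epsilon_-(\alpha+x\beta)$, the two numbers $\gamma\pm(\alpha+x\beta)$ are $2k\ct(\square)$ and $2k\ct(\square)+2\theta_\square$. In both cases we obtain the factors belonging to $\square$. This proves \eqref{eq:exact}.

Conversely, assume (i). Taking $f=0$ and $g(z)=z$, we see from Theorem \ref{thm:converse} that $h\in\Spec_y(E_\mu)$ for some $\mu$ with $X(\mu)=X(\lambda)$. By the first part, the right hand side of \eqref{eq:exact} is the same for $\mu$ and $\lambda$. The values $f'(x)$ and $g(x)$ on $X(\lambda)$ are arbitrary, so we can make the map $(x,\gamma)\mapsto\gamma xf'(x)+g(x)$ injective on the pairs which occur. Hence $\Sigma(\mu)=\Sigma(\lambda)$.

For the last assertion, recall that a partition is determined by the multiset of its contents. So $\Sigma(\lambda)$ determines $\lambda^U$ for two-dimensional $U$. Let $x\in X(\lambda)\cap\{1,-1\}$ and $\theta=\alpha+x\beta$. We work in the group ring of the additive group $\C$, which is a domain, and write $[\gamma]$ for its basis elements. Let $\mathcal C_\pm$ be the sum of $[2k\ct(\square)]$ over the boxes of $\lambda^U$ for $U=U_{\pm1,\pm x}$. The pairs of $\Sigma(\lambda)$ with first entry $x$ give the element
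\[
(1+[2\theta])\,\mathcal C_++(1+[-2\theta])\,\mathcal C_-=(1+[2\theta])\bigl(\mathcal C_++[-2\theta]\,\mathcal C_-\bigr).
\]
It determines $\mathcal C_++[-2\theta]\mathcal C_-$. If $\theta\notin k\Z$, the two summands are supported on different cosets of $2k\Z$, so each of them is determined.
\end{proof}

\section{Separation of the sectors: the trigonometric case}\label{sec:trig}

We now consider the sector $E_m$ of Section \ref{subsec:XXZ} and write $\xi=\xi(m)$. The $2n$ numbers $\xi_j^{\pm1}$ form the \emph{strings}
\[
x_r^{\pm1}\kappa^{m_r-1},\ x_r^{\pm1}\kappa^{m_r-3},\ \dots,\ x_r^{\pm1}\kappa^{1-m_r}\qquad(m_r>0).
\]
The first member of a string is its \emph{head}, and consecutive members are \emph{neighbours}. We assume that $\kappa$ is not a root of unity and that the twist is generic in the following sense:
\begin{itemize}
\item the numbers $\xi_j^{\pm1}$ are distinct;
\item only neighbours have ratio $\kappa^{\pm2}$;
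\item $d_n(\eta)\notin\{\kappa_-,-\kappa_-^{-1}\}$ for all $\eta\in W_0\xi$.
\end{itemize}
Let $\pi_m$ be the polynomial whose roots are the heads:
\[
\pi_m(z)=\prod_{r:\,m_r>0}(z-x_r\kappa^{m_r-1})(z-x_r^{-1}\kappa^{m_r-1}).
\]

\begin{thm}\label{thm:trig}
Let $y$ be regular and $\mathbf 1=(1,\dots,1)^{t}\in\C^{2n}$. Then $h\in\Spec_y(E_m)$ if and only if $h$ satisfies \eqref{eq:level} and
\[
\pi_m\bigl(L(y,h)\bigr)\,\mathbf 1=0.
\]
\end{thm}

The proof uses the standard calculus of weights for a regular central character (cf.\ \cite{Ra}). To $\eta\in W_0\xi$ we attach the word $(\eta_1,\dots,\eta_n,\eta_n^{-1},\dots,\eta_1^{-1})$. We call $\eta$ \emph{ordered} if every string appears in this word in its own order, head first. We call $s_i$ \emph{admissible} at $\eta$ if $i=n$, or if $\eta_i$ and $\eta_{i+1}$ are not neighbours.

For $i<n$ we have $d_i(\eta)=\kappa$ exactly when $\eta_i=\kappa^2\eta_{i+1}$, and $d_i(\eta)=-\kappa^{-1}$ exactly when $\eta_{i+1}=\kappa^2\eta_i$. So for admissible $s_i$ the operator \eqref{eq:intertwiner} maps the weight space of $\eta$ injectively into that of $s_i\eta$.

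\begin{lem}\label{lem:words}
{\rm(i)} If $\eta$ is not ordered, admissible reflections transform it into a weight whose first coordinate is not a head.

{\rm(ii)} Any two ordered weights are connected by admissible reflections.

{\rm(iii)} The number of ordered weights is $\dim E_m$.
\end{lem}

\begin{proof}
A letter can be moved to the left by admissible reflections as long as it does not meet one of its neighbours. Suppose that a string $\zeta_1,\zeta_2,\dots$ is out of order, and take the largest $i$ such that $\zeta_{i+1}$ precedes $\zeta_i$. Then $\zeta_{i+1}$ precedes all its neighbours, so it can be moved to the first place. This proves (i).

Admissible reflections preserve the set of ordered weights. In an ordered word we can move $\xi_1$ to the first place, then $\xi_2$ to the second place, and so on. Indeed, the only neighbour which can precede $\xi_j$ is $\xi_{j-1}$, and it is already in place. This proves (ii).

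An ordered weight is a shuffle of initial segments of the strings. The two segments belonging to $x_r$ have lengths $p_r$ and $m_r-p_r$ for some $0\le p_r\le m_r$. The number of ordered weights is therefore
\[
\sum_p\frac{n!}{\prod_rp_r!\,(m_r-p_r)!}=\frac{2^nn!}{\prod_rm_r!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trig}]
The module $E_m$ has the weight $\xi$. By Lemma \ref{lem:words}\,(ii) and (iii), it is the sum of one-dimensional weight spaces, one for each ordered weight. Hence $\pi_m(Y_1)=0$ on $E_m$. By (ii) every non-zero submodule contains the generator $v_m$, so $E_m$ is simple.

As a module over $\langle T_1,\dots,T_n\rangle$, the space $E_m$ is induced from the character $T_i\mapsto\kappa$ of a parabolic subalgebra. It therefore contains a vector $v_0\ne0$ with $T_iv_0=\kappa_iv_0$ for $1\le i\le n$.

Let $h\in\Spec_y(E_m)$ and $p=(y,h)$. Then \eqref{eq:level} holds by Theorem \ref{thm:duality}, and $E_m$ embeds in $M(p)$ by \eqref{eq:reciprocity}. The image of $v_0$ is $W_0$-invariant, so it is a non-zero constant function. Hence $\pi_m(Y_1)$ kills the constants, and Lemma \ref{lem:lax} gives $\pi_m(L)\mathbf 1=0$.

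Conversely, suppose that $h$ satisfies both conditions. By \eqref{eq:center} the center of $H$ acts on $M(p)$ by evaluation at $\xi$. The submodule
\[
E'=H\mathbf 1=\C[Y^{\pm1}]\mathbf 1\subset M(p)
\]
is killed by $\pi_m(Y_1)$, so every weight of $E'$ begins with a head. By Lemma \ref{lem:words}\,(i) all weights of $E'$ are ordered, and by (ii) there is a vector $v\ne0$ of weight $\xi$ in $E'$.

If $i$ and $i+1$ lie in the same block, then $s_i\xi$ is not ordered and $d_i(\xi)=\kappa$. So \eqref{eq:intertwiner} gives $T_iv=\kappa v$. Since $E_m$ is an induced module, $v_m\mapsto v$ extends to a non-zero homomorphism $E_m\to M(p)$. By \eqref{eq:reciprocity} we conclude that $h\in\Spec_y(E_m)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKLTZ} A. Alexandrov, V. Kazakov, S. Leurent, Z. Tsuboi and A. Zabrodin, Classical tau-function for quantum spin chains, JHEP 09 (2013), 064.

\bibitem{BWW} H. Bao, W. Wang and H. Watanabe, Multiparameter quantum Schur duality of type B, Proc. Amer. Math. Soc. 146 (2018), 3203--3216.

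\bibitem{BLZZ} M. Beketov, A. Liashyk, A. Zabrodin and A. Zotov, Trigonometric version of quantum-classical duality in integrable systems, Nucl. Phys. B 903 (2016), 150--163.

\bibitem{BR} A. Berele and A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, Adv. Math. 64 (1987), 118--175.

\bibitem{Cha} O. Chalykh, Quantum Lax pairs via Dunkl and Cherednik operators, Comm. Math. Phys. 369 (2019), 261--316.

\bibitem{Che} I. Cherednik, \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. 319, Cambridge University Press, 2005.

\bibitem{vD} J. F. van Diejen, Commuting difference operators with polynomial eigenfunctions, Compositio Math. 95 (1995), 183--233.

\bibitem{EG} P. Etingof and V. Ginzburg, Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism, Invent. Math. 147 (2002), 243--348.

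\bibitem{GK} D. Gaiotto and P. Koroteev, On three dimensional quiver gauge theories and integrability, JHEP 05 (2013), 126.

\bibitem{GZZ} A. Gorsky, A. Zabrodin and A. Zotov, Spectrum of quantum transfer matrices via classical many-body systems, JHEP 01 (2014), 070; arXiv:1310.6958.

\bibitem{Lu} G. Lusztig, Affine Hecke algebras and their graded version, J. Amer. Math. Soc. 2 (1989), 599--635.

\bibitem{MN} J. M. Maillet and G. Niccoli, On separation of variables for reflection algebras, arXiv:1904.00852.

\bibitem{MS} M. van Meer and J. Stokman, Double affine Hecke algebras and bispectral quantum Knizhnik--Zamolodchikov equations, Int. Math. Res. Not. (2010), 969--1040.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, KZ characteristic variety as the zero set of classical Calogero--Moser Hamiltonians, SIGMA 8 (2012), 072.

\bibitem{No} M. Noumi, Macdonald--Koornwinder polynomials and affine Hecke rings (in Japanese), RIMS K\^oky\^uroku 919 (1995), 44--55.

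\bibitem{Ob} A. Oblomkov, Double affine Hecke algebras and Calogero--Moser spaces, Represent. Theory 8 (2004), 243--266.

\bibitem{Pu} B. G. Pusztai, The hyperbolic $BC_n$ Sutherland and the rational $BC_n$ Ruijsenaars--Schneider--van Diejen models: Lax matrices and duality, Nucl. Phys. B 856 (2012), 528--551.

\bibitem{Ra} A. Ram, Affine Hecke algebras and generalized standard Young tableaux, J. Algebra 260 (2003), 367--415.

\bibitem{Sk} E. K. Sklyanin, Boundary conditions for integrable quantum systems, J. Phys. A 21 (1988), 2375--2389.

\bibitem{St} J. Stokman, Quantum affine Knizhnik--Zamolodchikov equations and quantum spherical functions, I, Int. Math. Res. Not. (2011), 1023--1090.

\bibitem{SV} J. Stokman and B. Vlaar, Koornwinder polynomials and the XXZ spin chain, J. Approx. Theory 197 (2015), 69--100.

\bibitem{Ta} Y. Takeyama, Differential equations compatible with boundary rational qKZ equation, arXiv preprint, 2009.

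\bibitem{TZZ} Z. Tsuboi, A. Zabrodin and A. Zotov, Supersymmetric quantum spin chains and classical integrable systems, JHEP 05 (2015), 086.

\bibitem{VZZ1} M. Vasilyev, A. Zabrodin and A. Zotov, Quantum-classical duality for Gaudin magnets with boundary, Nucl. Phys. B 952 (2020), 114931; arXiv:1911.11792.

\bibitem{VZZ2} M. Vasilyev, A. Zabrodin and A. Zotov, Quantum-classical correspondence for $gl(1|1)$ supersymmetric Gaudin magnet with boundary, J. Phys. A 53 (2020), 494002.

\bibitem{Wi} G. Wilson, Collisions of Calogero--Moser particles and an adelic Grassmannian, Invent. Math. 133 (1998), 1--41.

\end{thebibliography}

\end{document}
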